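\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zl}{\Z_l}
\newcommand{\Ql}{\Q_l}
\newcommand{\Qp}{\Q_p}
\newcommand{\Kbar}{\bar{K}}
\newcommand{\Kl}{K^{\times(l)}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\regt}{\reg_t}
\newcommand{\regtl}{\reg_t^l}
\newcommand{\nt}{\tilde{N}}
\newcommand{\ntl}{\nt_l}
\newcommand{\het}{H_{\textup{\'et}}}
\newcommand{\HM}{H_{\mathcal{M}}}
\newcommand{\HT}{H_{\mathcal{T}}^{k+1}(X,\Z(r))}
\newcommand{\rD}{r_{\mathcal{D}}}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

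\begin{document}
\title{A short construction of the toric regulator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Tate showed that the points of an elliptic curve with split multiplicative reduction over a $p$-adic field $K$ form a quotient of $K^\times$ by a discrete subgroup. Mumford extended this to totally degenerate curves and abelian varieties. Raskind and Xarles~\cite{RX1,RX2} later found such quotients in the \'etale cohomology of any variety $X$ with totally degenerate reduction, and mapped homologically trivial cycles to them. Besser and Raskind~\cite{BR} carried the theory over to higher motivic cohomology. Their main theorem~\cite[Theorem~1.14]{BR} produces a \emph{toric regulator}
\[
  \regt: \HM^{k+1}(X,\Z(r)) \to \HT ,
\]
whose target is a split torus modulo periods. The theorem assumes a conjectural compatibility with the regulator of Sreekantan~\cite{Sre}. The purpose of this note is to give a simpler proof of it. We keep the assumption, and we do not prove the conjecture.

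Most of the work lies in extracting a point of a completed torus from an $l$-adic regulator class. In~\cite{BR} this takes three separate arguments. The negative Tate twists are removed with the Bloch--Kato computation of $H^1_g$~\cite{BK}. For $l\ne p$, the twist $0$ is removed by bounding the kernel of a boundary map into $H^2$, using local Tate duality, the intersection pairing on the Chow complexes of the special fiber, and the skew-adjointness and surjectivity of monodromy. For $l=p$, it is removed by computing the cohomology of Nekov\'a\v{r}'s semi-stable complex~\cite{Nek}.

We replace all three by one observation, Proposition~\ref{split}. View the regulator class as an extension of $\Ql$, and lift $1$ to a vector $e$ in the generalized $1$-eigenspace of Frobenius $\Phi$. Then
\[
  N(\Phi-1)e=(q\Phi-1)Ne=0 ,
\]
where $q$ is the size of the residue field. Injectivity of the monodromy $N$ forces $\Phi e=e$, so $e$ splits the extension modulo the positive twists. This works in the same way for every prime and removes all non-positive twists at once. It needs no duality, no $H^2$ and no semi-stable complex. One application of the snake lemma then gives the periods and both the existence and the uniqueness of $\regt$.

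As in~\cite{BR}, the geometric input consists of the structure theorem of Raskind and Xarles and the semi-stability of $p$-adic regulator classes, due to Nekov\'a\v{r} and Nizio\l~\cite{NN}. No result of~\cite{BR} is used.

Several of the ideas have earlier sources. Treating all primes together through Frobenius and monodromy is due to Fontaine~\cite{Fon}. At $l=p$, the slope decomposition and the injectivity of $N$ already drive the computation in~\cite[Proposition~4.1, Lemma~4.2]{BR}; we apply them to the extension itself rather than to a complex. Frobenius invariant lifts appear in~\cite[\S3]{Bes}, in the case where the weight $0$ part vanishes, and related splittings of Weil--Deligne representations appear in~\cite{BL}. The principle that an element of the completion of $K^\times$ lies in $K^\times$ exactly when its valuation is an integer is~\cite[Lemma~7]{RX2}. It underlies the gluing both in~\cite{BR} and here.

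\section{The toric regulator completed at $l$}\label{sec:local}

Fix a finite extension $K/\Qp$ with absolute Galois group $G$, maximal unramified subfield $K_0$ and residue field $F$ of order $q=p^f$. The valuation $\val$ takes the value $1$ on a uniformizer $\pi$. For a prime $l$ we put $\Kl=\varprojlim K^\times/(K^\times)^{l^n}=H^1(K,\Zl(1))$.

We first recall some standard formalism~\cite{Fon}. Call a $\Ql$-representation $U$ of $G$ \emph{mixed Tate} if it is an iterated extension of representations $\Ql(j)$ and, when $l=p$, is semi-stable. Subquotients of such representations are again mixed Tate. To $U$ one attaches a vector space $D(U)$ over a field $L$, with linear operators $\Phi$ and $N$.
\begin{itemize}
\item If $l\ne p$, then $L=\Ql$, $D(U)=U$, and $\Phi$ is a fixed lift of geometric Frobenius. Inertia acts unipotently, by $\sigma\mapsto\exp(t_l(\sigma)N)$. Here $t_l$ is the tame character, and a basis of $\Zl(1)$ is fixed.
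\item If $l=p$, then $L=K_0$, $D(U)=(B_{\textup{st}}\otimes U)^G$ and $\Phi=\varphi^f$. The monodromy is normalized by $N\log[\pi^\flat]=-1$.
\end{itemize}
In both cases $D$ is exact, $D(\Ql(j))=L$ with $\Phi=q^{-j}$, and $N\Phi=q\Phi N$. Let $D_j(U)$ be the generalized eigenspace of $\Phi$ for the eigenvalue $q^{-j}$. Each $D_j$ is an exact functor, and $ND_j(U)\subset D_{j+1}(U)$. The next two facts are well known.

\begin{lemma}\label{standard}
Let $U$ be mixed Tate.
\begin{enumerate}
\item If only twists $j\le 0$ occur in $U$, then $D(U)^{\Phi=1,N=0}=U^G\otimes_{\Ql} L$.
\item If $U$ is the extension of $\Ql$ by $\Ql(1)$ with class $x\in\Kl\otimes\Q$, then $N$ sends a lift of $1$ to $\val(x)\in L=D(\Ql(1))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $l\ne p$, inertia and $\Phi$ generate a dense subgroup of $G$. For $l=p$, Galois descent for $K_0/\Qp$ shows that the left side is spanned by its $\varphi$-invariant vectors. These lie in $\operatorname{Fil}^0$, because the Hodge filtration jumps only at the integers $-j\ge0$. They therefore lie in $U^G$, since $B_{\textup{st}}^{\varphi=1,N=0}\cap\operatorname{Fil}^0B_{\textup{dR}}=\Qp$.

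(2) By linearity we may take $x\in K^\times$. Then $U$ has a basis $\varepsilon,e$, with $\varepsilon$ spanning $\Ql(1)$ and $ge=e+c_x(g)\varepsilon$, where $c_x$ is the Kummer cocycle. For $l\ne p$, we have $c_x=\val(x)t_l$ on inertia. For $l=p$, the space $D(U)$ has the basis $t^{-1}\varepsilon$, $e-\log[x^\flat]\,t^{-1}\varepsilon$, and $N\log[x^\flat]=-\val(x)$.
\end{proof}

Now let $X/K$ be smooth, projective and geometrically connected, with totally degenerate reduction~\cite[\S2]{RX1}. As in~\cite[Assumption~1.3]{BR}, the Galois group of $F$ is assumed to act trivially on the Chow groups of the geometric strata of the special fiber $Y$. These Chow groups form complexes~\cite[\S3]{RX1} whose cohomology groups $T^i_j$ are finitely generated, vanish for almost all $(i,j)$, and carry maps $N:T^i_j\to T^{i+2}_{j-1}$. Fix integers $k,r\ge0$ with $k+1\le 2r$, and set
\[
  A=T_r^{k-2r},\qquad B=T_{r-1}^{k+2-2r},\qquad C=\coker(N:A\to B).
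\]
Put $M=\het^k(X_{\Kbar},\Zl(r))$ and $V=M\otimes\Q$; the prime $l$ is left out of the notation. We index the weight filtration by Tate twists, so that $M^j$ below is the step $W_{2r-k-2j}$ of~\cite{BR}.

\begin{theorem}[Raskind--Xarles]\label{RX}
For each $l$, the module $M$ has a finite decreasing $G$-stable filtration $M^j$ with the following properties, where $V^j=M^j\otimes\Q$.
\begin{enumerate}
\item There are isomorphisms $V^j/V^{j+1}\cong T_{r-j}^{k-2r+2j}\otimes\Ql(j)$. For almost all $l$ they come from isomorphisms $M^j/M^{j+1}\cong T_{r-j}^{k-2r+2j}\otimes\Zl(j)$.
\item $V$ is mixed Tate, and the monodromy from $D_0(V)=A\otimes L$ to $D_1(V)=B\otimes L$ is $N\otimes1$.
\item The map $N:A\otimes\Q\to B\otimes\Q$ is injective.
\end{enumerate}
\end{theorem}

For (1) and (2) see~\cite[Corollaries~1--3, Remark~4, Theorem~3]{RX1}, summarized in~\cite[Theorem~3]{RX2}. Sign conventions for $N$ are immaterial, since one may multiply the $j$-th isomorphism by $(-1)^j$. Part (3) holds because $N^{2r-k}$ is an isogeny on $A$~\cite[Proposition~1]{RX1}.

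The following is the main step.

\begin{proposition}\label{split}
Let $0\to V\to E\to\Ql\to0$ be an extension with $E$ mixed Tate. Then its class maps to $0$ in $H^1(K,V/V^1)$.
\end{proposition}
\begin{proof}
Lift $1$ to $e\in D_0(E)$. Then $(\Phi-1)e\in D_0(V)$ and $Ne\in D_1(E)=D_1(V)$. On $D_1(V)\cong D(V^1/V^2)$ the operator $\Phi$ is the scalar $q^{-1}$, so
\[
  N(\Phi-1)e=(q\Phi-1)Ne=0 .
\]
Since $N$ is injective on $D_0(V)$, we get $\Phi e=e$. Also $Ne\in D_1(V)\subset D(V^1)$. Thus the image of $e$ in $D(E/V^1)$ is fixed by $\Phi$ and killed by $N$. By Lemma~\ref{standard}(1) it lies in $(E/V^1)^G\otimes L$. Hence $(E/V^1)^G\to\Ql$ is onto.
\end{proof}

Let $\HM$ denote the group $\HM^{k+1}(X,\Z(r))$ if $k+1<2r$, and its subgroup of homologically trivial classes if $k+1=2r$. \'Etale realization~\cite{Ivo} and the Hochschild--Serre spectral sequence give homomorphisms
\[
  \reg_l:\HM\to H^1(K,M).
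\]
When $k+1<2r$ one may first have to multiply by a fixed integer, to make every class homologically trivial. Such an integer exists. Indeed, Theorem~\ref{RX} then applies in degree $k+1$ as well, and shows that $\het^{k+1}(X_{\Kbar},\Zl(r))^G$ is finite by (2) and (3), and zero for almost all $l$ by (1).

The extension $E$ of $\Ql$ by $V$ defined by $\reg_l(\alpha)$ is mixed Tate. For $l\ne p$ there is nothing to check. For $l=p$, it is potentially semi-stable by~\cite[Theorem~B]{NN}. Inertia then acts on $D_{\textup{pst}}(E)$ both unipotently and through a finite quotient, so $E$ is semi-stable.

Put $P=M/M^1$ and consider the exact sequence
\begin{equation}\label{les}
  P^G\xrightarrow{\ \delta\ } H^1(K,M^1)\xrightarrow{\ \iota\ } H^1(K,M)\longrightarrow H^1(K,P).
\end{equation}
Proposition~\ref{split} says that \emph{the image of $\reg_l(\alpha)$ in $H^1(K,P)$ is torsion}. It remains to clear denominators. By Theorem~\ref{RX}(1), which leaves only finitely many primes to adjust, there are positive integers $a,b$ independent of $l$ and $G$-maps
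\[
  u:A\otimes\Zl\to M^0/M^1\subset P,\qquad w:M^1\to M^1/M^2\to B\otimes\Zl(1)
\]
which rationally are $a$ times and $b$ times the given identifications. Fix any such choice.

\begin{lemma}\label{bounded}
There is an integer $m\ge1$ which, for every $l$, kills both $P^G/u(A\otimes\Zl)$ and the torsion subgroup of $H^1(K,P)$.
\end{lemma}
\begin{proof}
Both groups are finite, since $(V/V^1)^G=V^0/V^1$ and $H^1(K,P)$ is finitely generated over $\Zl$. So it suffices to show that they vanish for almost all $l$.

For almost all $l$, the module $P$ is free and $u$ identifies $A\otimes\Zl$ with $M^0/M^1$. Moreover $M/M^0$ is an iterated extension of modules $\Zl(-i)$, with $i$ in a fixed finite set of positive integers. Exclude also $p$ and the primes dividing the numbers $q^i-1$. Then $\Phi-1$ is invertible on $M/M^0$, so $P^G=A\otimes\Zl$ and $(P/lP)^G=A/lA$. The map $P^G\to(P/lP)^G$ is therefore onto, and its cokernel is $H^1(K,P)[l]$.
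\end{proof}

By Kummer theory, $w$ induces a map $w_*:H^1(K,M^1)\to B\otimes\Kl$.

\begin{definition}\label{defl}
The \emph{augmented monodromy at $l$} is
\[
  \ntl=w_*\circ\delta\circ u:A\otimes\Zl\to B\otimes\Kl ,
\]
and $J_l$ is its cokernel. For $\alpha\in\HM$, choose $x\in H^1(K,M^1)$ with $\iota(x)=m\reg_l(\alpha)$. The \emph{toric regulator completed at $l$} is
\[
  \regtl:\HM\to J_l,\qquad \alpha\mapsto [\,m\,w_*(x)\,].
\]
\end{definition}

The class $x$ exists by Proposition~\ref{split} and Lemma~\ref{bounded}. By~\eqref{les} it is unique up to $\delta(P^G)$, and $mP^G$ lies in the image of $u$. So $\regtl$ is a well defined homomorphism.

The construction of~\cite{BR} involves unspecified integer multipliers. To cover every choice of them, we allow $(\regtl)_l$ to be replaced by any \emph{rescaling}. By this we mean a family of homomorphisms $\rho_l:\HM\to J_l$ with $c\rho_l=c'\regtl$ for nonzero integers $c,c'$ independent of $l$.

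\begin{lemma}\label{valuation}
As maps $A\otimes\Ql\to B\otimes\Ql$, we have $\val\circ\ntl=abN$.
\end{lemma}
\begin{proof}
Pull the extension $V^0/V^2$ back along $z\in A\otimes\Ql$ and push it out along a linear form $\lambda$ on $B\otimes\Ql$. The result is an extension of $\Ql$ by $\Ql(1)$ with class $(ab)^{-1}\lambda(\ntl z)$. By Theorem~\ref{RX}(2) its monodromy sends a lift of $1$ to $\lambda(Nz)$. Now apply Lemma~\ref{standard}(2).
\end{proof}

In particular, the valuation induces maps $\val:J_l\to C\otimes\Ql$.

\section{The toric regulator}\label{sec:global}

We now let $l$ vary. Put $\Lambda=\hat\Z/\Z$. This is a $\Q$-vector space, because $\hat\Z$ is torsion free and $\Z/n\to\hat\Z/n$ is bijective for all $n\ge1$. Hence $\Lambda=(\hat\Z\otimes\Q)/\Q$ is a subspace of $(\prod_l\Ql)/\Q$. For every finitely generated abelian group $S$ we get
\begin{equation}\label{embed}
  S\otimes\Lambda\ \subset\ \Bigl(\prod_l S\otimes\Ql\Bigr)\Big/(S\otimes\Q).
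\end{equation}
The unit group $\mathcal{O}_K^\times$ is the product of a finite group and a free $\Z_p$-module of finite rank. So $\prod_l\Kl=\pi^{\hat\Z}\times\mathcal{O}_K^\times$, and the valuation identifies $(\prod_l\Kl)/K^\times$ with $\Lambda$.

\begin{proposition}\label{glue}
There is a unique homomorphism $\nt:A\to B\otimes K^\times$ inducing $\ntl$ for every $l$. The sequence
\[
  0\to\coker\nt\to\prod_l J_l\xrightarrow{\ \val\ }\Bigl(\prod_l C\otimes\Ql\Bigr)\Big/(C\otimes\Q)
\]
is exact.
\end{proposition}
\begin{proof}
Since $\Lambda$ is flat and $A$, $B$ are finitely generated, the diagram
\[
\xymatrix{
 0\ar[r] & A\ar[r]\ar@{-->}[d]^{\nt} & \prod_l A\otimes\Zl\ar[r]\ar[d]^{\prod\ntl} & A\otimes\Lambda\ar[r]\ar[d]^{abN} & 0\\
 0\ar[r] & B\otimes K^\times\ar[r] & \prod_l B\otimes\Kl\ar[r]^-{\val} & B\otimes\Lambda\ar[r] & 0
}
\]
has exact rows. Its right square commutes by Lemma~\ref{valuation} and~\eqref{embed}, and this gives $\nt$ and its uniqueness. The right vertical map is injective by Theorem~\ref{RX}(3), and its cokernel is $C\otimes\Lambda$. The snake lemma gives an exact sequence
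\[
  0\to\coker\nt\to\prod_lJ_l\to C\otimes\Lambda\to0 ,
\]
and we conclude by~\eqref{embed} with $S=C$.
\end{proof}

\begin{definition}[{\cite[Definition~1.10]{BR}}]
The \emph{higher toric intermediate Jacobian} is $\HT=\coker\nt$.
\end{definition}

For $k+1<2r$, Sreekantan's regulator is a map $\rD:\HM\to C\otimes\Q$. It is the localization boundary to $CH^{r-1}(Y,2r-k-2)\otimes\Q$, followed by Consani's identification of that group with $C\otimes\Q$, which is available for instance when the strata are toric or cellular; see~\cite{Sre,Con} and~\cite[\S2]{BR}. All we use is that $\rD$ does not depend on $l$.

\begin{conjecture}[{\cite[Conjecture~1]{BR}}]\label{conj}
Let $k+1<2r$. For every $l$ and every $\alpha\in\HM$, the element $\val(\regtl(\alpha))$ is the image of $\rD(\alpha)$ in $C\otimes\Ql$.
\end{conjecture}

\begin{theorem}\label{main}
Suppose that Conjecture~\ref{conj} holds, or that $k+1=2r$. Then there is a unique map
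\[
  \regt:\HM\to\HT
\]
whose composition with $\HT\to J_l$ is $\regtl$ for every prime $l$. It is a homomorphism.
\end{theorem}
\begin{proof}
By Proposition~\ref{glue}, the group $\HT$ is the subgroup of $\prod_lJ_l$ consisting of the families whose valuations come from a single element of $C\otimes\Q$. We must show that $(\regtl(\alpha))_l$ is such a family. If $k+1<2r$, the conjecture supplies the element $\rD(\alpha)$. If $k+1=2r$, then $N:T_r^{-1}\to T_{r-1}^{1}$ is an isogeny~\cite[Proposition~1]{RX1}, so $C\otimes\Q=0$ and there is no condition.
\end{proof}

\begin{remark}\label{converse}
The proof shows more. The toric regulator exists \emph{if and only if}, for each $\alpha$, the valuations $\val(\regtl(\alpha))$ come from one element of $C\otimes\Q$. This condition is unchanged by rescaling, so the theorem holds for all rescalings as soon as the conjecture holds for one of them.
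\end{remark}

\section{The relation with the construction of Besser and Raskind}

We check that the objects in Theorem~\ref{main} are those of~\cite[Theorem~1.14]{BR}.

The construction in~\cite[\S1]{BR} passes through an extension
\[
  0\to B\otimes\Zl(1)\to M_l'\to A\otimes\Zl\to0 ,
\]
obtained from $M^0/M^2$ by pulling back and pushing out along isogenies such as $u$ and $w$. The integer called $n_1$ there is our $ab$, and the corresponding factor in Lemma~\ref{valuation} also appears in~\cite[Lemma~5]{RX2}. The augmented monodromy at $l$ is defined there as the connecting map of this extension in degree $0$. By naturality that map is $w_*\delta u$. Thus $\ntl$, $\nt$ and $\HT$ agree with ours, and $J_l$ is a subgroup of $H^1(K,M_l')$.

The completed regulator of~\cite[Definition~1.13]{BR} is obtained in three steps. A multiple of $\reg_l(\alpha)$ is lifted to $H^1(K,M^0)$. The lift is carried to $H^1(K,M_l')$ by an isogeny $M^0/M^2\to M_l'$. The result is multiplied by a further integer so that it lands in $J_l$.

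The image in $H^1(K,M^0)$ of the class $x$ of Definition~\ref{defl} is a lift as in the first step. Two lifts of the same class differ by an element coming from $(M/M^0)^G$, which is finite for all $l$ and zero for almost all $l$. On $M^1/M^2$, the isogeny of the second step is proportional to $w$ by integers independent of $l$. Hence, for any choice of the multipliers, the completed regulators of~\cite{BR} are a rescaling of those of Definition~\ref{defl}. By Remark~\ref{converse}, Theorem~\ref{main} applies to them.

\end{document}
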